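\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb,amsmath}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\HH{{\mathcal H}}
\def\RR{{\mathcal R}}
\def\XX{{\mathcal X}}
\def\Sp{{\mathrm{Sp}}}
\def\GL{{\mathrm{GL}}}
\def\SL{{\mathrm{SL}}}
\def\SO{{\mathrm{SO}}}
\def\diag{{\mathrm{diag}}}
\def\ord{{\mathrm{ord}}}
\def\smat#1#2#3#4{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title[The ideal of generalized Maass relations]
{On the ideal of generalized Maass relations of a Siegel modular form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hayashida proved a generalized Maass relation for the Fourier-Jacobi
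coefficients of integer index of Siegel-Eisenstein series and of Ikeda lifts.
We extend it to matrix indices and show that the resulting list of relations
is complete. More generally, for every Hecke eigenform of level one, of any
degree and any positive weight, we determine the ideal of all Hecke relations
at a prime among its Fourier-Jacobi coefficients. This covers the
Miyawaki-Ikeda lifts and all non-cuspidal eigenforms, and it reveals a
five-term Maass relation for certain forms of low weight.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
For a Saito-Kurokawa lift, the Maass relation expresses the image of one
Fourier-Jacobi coefficient under a Hecke operator in terms of other
Fourier-Jacobi coefficients (cf.~\cite{EZ}). Yamazaki~\cite{Ya} found relations
of this kind for Siegel-Eisenstein series of every degree.
Hayashida~\cite[Theorems 1.1, 1.2]{Ha} obtained them for all the index-shift
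maps $V_{l,n-l}(p^2)$, both for Siegel-Eisenstein series and for the
Duke-Imamoglu-Ibukiyama-Ikeda lifts~\cite{Ik}, which we call Ikeda lifts.
These results concern integer indices. Indices of size two with a diagonal
entry $1$ are treated in~\cite{Ha2}, and Garrett and Heim~\cite{GH} proved a
Hecke duality for Ikeda lifts with respect to two blocks of equal size.
Linear relations of a different kind, which characterize the Ikeda lifts, are
studied in~\cite{KK,Ymn}.

Each of these works constructs particular relations for particular forms.
Here we ask for \emph{all} Hecke relations of \emph{every} eigenform.
We do the following:
\begin{enumerate}
\item we extend Hayashida's relations to indices of any size, and prove that
they generate all relations of these forms (Theorem~\ref{thm:1});
\item we determine all relations of all the remaining eigenforms, with no
restriction on the degree or the weight (Theorem~\ref{thm:2});
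\item we deduce a converse to Hayashida's theorems, and the relations of the
Miyawaki-Ikeda lifts (Corollaries~\ref{cor:3} and~\ref{cor:4}).
\end{enumerate}
As in~\cite{Ha}, we work in level one, with scalar weights and with Hecke
operators of square similitude.

The construction of relations uses known ideas: the open orbit of the doubling
method, which Ikeda~\cite{Ik2} applied to pullbacks of his lifts (see
also~\cite{GH}), and Rallis's correspondence of Hecke operators in the Weil
representation~\cite{Ra}. The main task is to show that no other relations
exist. The answer involves a shortening of segments, a phenomenon familiar
from the work of Clozel~\cite{Cl} and Venkatesh~\cite{Ve} on restrictions of
unitary representations. We need the exact annihilator of one vector, however,
and our representations need not be unitary.

\subsection{}\label{ss:results}
Fix a prime $p$, a weight $k>0$, and $N=n+r$ with $n\ge r\ge1$. (The case $n<r$
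follows by exchanging the two blocks.) Put $\Gamma_N=\Sp_N(\Z)\subset\SL_{2N}(\Z)$
and $e(x)=\exp(2\pi i\,\mathrm{tr}\,x)$. For $F\in M_k(\Gamma_N)$ write
\[
 F\begin{pmatrix}\tau&z\\{}^tz&\omega\end{pmatrix}=\sum_M\phi_M(\tau,z)\,e(M\omega),
\]
where $\tau$ has size $n$ and $M$ runs over the half-integral symmetric
matrices of size $r$. We put $\phi_M=0$ for all other $M$.

Let $\HH_n$ be the complex Hecke algebra of the pair $(\Gamma_n,\Sp_n(\Z[1/p]))$.
For $T=\sum_i c_i\Gamma_ng_i\in\HH_n$ with $g_i=\smat{*}{*}{C_i}{D_i}$, and for a
function $\phi$ of index $M$, put
\[
 \phi\|T=\sum_i c_i\,
 \frac{e(-M\,{}^tz(C_i\tau+D_i)^{-1}C_iz)}{\det(C_i\tau+D_i)^{k}}\,
 \phi\bigl(g_i\tau,{}^t(C_i\tau+D_i)^{-1}z\bigr).
\]
For $S=\sum_i c_i\Gamma_r\smat{*}{B_i}{0}{D_i}\in\HH_r$ put
\[
 \phi_M^S=\sum_i c_i\,(\det D_i)^{-k}\,e(M\,{}^tD_iB_i)\,
 \phi_{D_iM\,{}^tD_i}(\tau,zD_i^{-1}).
\]
A \emph{generalized Maass relation} of $F$ is an element $\sum_iT_i\otimes S_i$
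of $\HH_n\otimes\HH_r$ such that
\[
 \sum_i\phi_M^{S_i}\|T_i=0\qquad\text{for all }M.
\]
These elements form an ideal $\RR(F)$.

The Satake isomorphism identifies $\HH_n$ with the ring of regular functions
$T(X_1,\dots,X_n)$ on the variety $\XX_n$ of multisets
$\{1,X_1^{\pm1},\dots,X_n^{\pm1}\}$. We write $+$ for the union of multisets,
and $\XX_n(A)$ for the set of elements of $\XX_n$ which contain the multiset
$A$. The \emph{segment} with center $\alpha\in\C^\times$ and length $d$ is
\[
 \alpha[d]=(\alpha p^{\frac{d-1}2},\alpha p^{\frac{d-3}2},\dots,\alpha p^{\frac{1-d}2}),
\]
viewed as a sequence or as a multiset. It is empty if $d\le0$. We put
$\alpha^\pm[d]=\alpha[d]+\alpha^{-1}[d]$. An eigenform is a non-zero common
eigenvector of the algebras $\HH_N$ at all primes.

\begin{theorem}\label{thm:1}
Let $F\in M_k(\Gamma_N)$ and $\alpha$ be as in one of the following cases.
\begin{enumerate}
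\item[(a)] $F$ is an eigenform with non-zero constant term, for instance the
Siegel-Eisenstein series, and $\alpha=p^{\frac{N+1}2-k}$.
\item[(b)] $F$ is an Ikeda lift of an elliptic eigenform with unitary Satake
parameters $\alpha^{\pm1}$ at $p$.
\end{enumerate}
For $T\in\HH_n$ define $S_T\in\HH_r$ by
$S_T(Y_1,\dots,Y_r)=T(Y_1,\dots,Y_r,\alpha[n-r])$. Then
\[
 \phi_M\|T=\phi_M^{S_T}\qquad\text{for all }M.
\]
If $k\ge r$, the elements $T\otimes1-1\otimes S_T$ generate $\RR(F)$. If $k<r$,
they generate it together with the elements $1\otimes S$ such that $S$ vanishes
on $\XX_r(1[2r-2k+1])$.
\end{theorem}

For $r=1$ the displayed identity gives \cite[Theorems 1.1, 1.2]{Ha}; see
Section~\ref{ss:shift}.

Now let $F$ be an eigenform with constant term zero. There is a unique
$j$ with $1\le j\le N$ such that $g=\Phi^{N-j}F$ is a non-zero cusp form, where
$\Phi$ is the Siegel operator. If $j=N$ or $2k\le N+j$, then $F$ is
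square-integrable, and Arthur's classification gives
\begin{equation}\label{eq:arthur}
 L(s,F,\mathrm{st})=\prod_i\prod_{h=1}^{a_i}L\bigl(s+\tfrac{a_i+1}2-h,\pi_i\bigr)
\end{equation}
with self-dual cuspidal representations $\pi_i$ of $\GL_{n_i}$ (see
Section~\ref{ss:global}). In this case the \emph{segments of $F$} are the
$\alpha[a_i]$, where $\alpha$ runs over the $n_i$ Satake parameters of $\pi_i$
at $p$. In the remaining case the segments of $F$ are those of $g$ together
with $\alpha_0[N-j]$ and $\alpha_0^{-1}[N-j]$, where $\alpha_0=p^{\frac{N+j+1}2-k}$.

\begin{theorem}\label{thm:2}
Let $F\in M_k(\Gamma_N)$ be any eigenform not covered by Theorem~\ref{thm:1}.
Let $\alpha_1[d_1],\dots,\alpha_\ell[d_\ell]$ be its segments, and put
$\Sigma_h=\sum_i\alpha_i[d_i-2h]$.
\begin{enumerate}
\item If $(\ell,r)\ne(3,1)$, then $\RR(F)$ is the ideal of all functions
vanishing on $\XX_n(\Sigma_r)\times\XX_r(\Sigma_n)$.
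\item If $(\ell,r)=(3,1)$, then $\RR(F)$ is the ideal of all functions
vanishing on the surface
\begin{equation}\label{eq:surface}
 \bigl\{\bigl(\Sigma_1+\{y_1^{\pm1},y_2^{\pm1}\},\ \{1,(y_1/y_2)^{\pm1}\}\bigr)
 \ \big|\ y_1,y_2\in\C^\times\bigr\}.
\end{equation}
\end{enumerate}
\end{theorem}

In case (1) the ideal is generated by relations which involve only one of the
two Hecke algebras, and it is zero if all $d_i\le2r$. In case (2), put
$u_i=y_i+y_i^{-1}$ and $S=Y_1+Y_1^{-1}\in\HH_1$. On the surface we have
\[
 S^2-u_1u_2S+u_1^2+u_2^2-4=0,
\]
which gives a relation among the five coefficients $\phi_{mp^{2i}}$, $|i|\le2$.
An example is Freitag's cusp form of weight $13$ and degree $24$, whose segments
have lengths $12$, $12$ and $25$ (cf.~\cite{CT}).

\begin{cor}\label{cor:3}
Let $k\ge r$, and let $F\in M_k(\Gamma_N)$ be arbitrary. Suppose that
$\phi_M\|T=\phi_M^S$ for all $M$, for one $T\in\HH_n$ and one non-constant
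$S\in\HH_r$. Then $F$ is a linear combination of Ikeda lifts and of at most one
eigenform with non-zero constant term. If $k>N+1$, the latter is a multiple of
the Siegel-Eisenstein series.
\end{cor}

For $r=1$ this is a converse to Hayashida's theorems in every weight. For cusp
forms of degree two, characterizations at one prime are found in~\cite{FPRS}.
The condition $k\ge r$ cannot be replaced by $k\ge r-1$.

\begin{cor}\label{cor:4}
Let $N\ge3$ be odd, and let $F=\mathcal F_{f,g}\ne0$ be a Miyawaki-Ikeda lift of
degree $N$ of two elliptic eigenforms, as in~\cite{Ik2,Ha}. Let $\alpha^{\pm1}$
be the unitary Satake parameters of $f$ at $p$. Then $\RR(F)$ is generated by
the elements $T\otimes1$ with $T(X_1,\dots,X_{r+1},\alpha[n-r-1])=0$.
In particular, $\RR(F)=0$ if and only if $n=r+1$.
\end{cor}

Theorem~\ref{thm:2} and Corollary~\ref{cor:3} rely on Arthur's
classification~\cite{Ar}. Theorem~\ref{thm:1} and Corollary~\ref{cor:4} do not.

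Section~\ref{sec:operators} translates the problem into one about spherical
vectors. Section~\ref{sec:upper} constructs relations for these vectors, and
Section~\ref{sec:lower} shows that there are no others. The results above are
proved in Section~\ref{sec:global}.

\section{Operators on Jacobi forms and on spherical vectors}\label{sec:operators}

\subsection{Symbols}\label{ss:symbols}
Put $G_n=\Sp_n(\Q_p)$ and $K_n=\Sp_n(\Z_p)$. Let $W_n$ be the symplectic space on
which $G_n$ acts, and let $e_1,\dots,e_n$ be the first half of its standard
basis. The stabilizer $P_d\subset G_N$ of $\langle e_1,\dots,e_d\rangle$ has Levi
factor $\GL_d\times G_{N-d}$. We embed $G_n\times G_r$ in $G_N$, with $G_n$ acting
on the first $n$ coordinates. In Sections \ref{sec:operators}--\ref{sec:lower}
we assume $n\ge r$ only where this is stated. The roles of $n$ and $r$ can be
exchanged by a conjugation in $K_N$.

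Elements of the varieties $\XX_e$ $(e\ge0)$ are called \emph{parameters}.
For a multiset $A$, let $m_A(c)$ be the multiplicity of $c$ in $A$, and put
$Q_A(t)=\prod_{c\in A}(1-ct)$. The coefficients of
\[
 Q_n(t)=(1-t)\prod_{i=1}^n(1-X_it)(1-X_i^{-1}t)
\]
generate $\HH_n$. If $A\in\XX_e$ and $e\le n$, then $\XX_n(A)$ is irreducible of
dimension $n-e$, and its ideal is generated by the coefficients of the remainder
of $Q_n$ modulo $Q_A$. Indeed, modulo these coefficients $Q_n/Q_A$ is a
reciprocal polynomial of degree $2(n-e)$ with constant term $1$. So the quotient
ring has $n-e$ generators and dimension $n-e$, and is a polynomial ring.

\subsection{Index-shift maps}\label{ss:shift}
For a $K_N$-fixed vector $v$ in a smooth representation of $G_N$, let
$\langle v\rangle$ be the subrepresentation generated by $v$. Let
$\RR(v)\subset\HH_n\otimes\HH_r$ be the annihilator of $v$, and let
$Z(v)=Z_{n,r}(v)\subset\XX_n\times\XX_r$ be its zero set.

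Through its ad\`elic lift, $F\in M_k(\Gamma_N)$ is such a vector, and
$h\in\Sp_N(\Z[1/p])$ acts on $\langle F\rangle$ by $|_kh^{-1}$. Every double coset
of $K_n$ in $G_n$ is stable under inversion. Substitution in the Fourier-Jacobi
expansion therefore gives
\[
 (T\otimes S)F=\sum_M(\phi_M^S\|T)(\tau,z)\,e(M\omega).
\]
Thus the two definitions of $\RR(F)$ agree.

To compare with~\cite{Ha}, let $r=1$, and let $T_l^{(n)}$ be the double coset of
$\diag(p^{-1}1_l,1_{n-l},p1_l,1_{n-l})$. Then
\[
 (\phi|V_{l,n-l}(p^2))(\tau,z)=p^{-nk}(\phi\|T_l^{(n)})(\tau,pz),
\]
and for $S=T_1^{(1)}$ we have
\[
 \phi_m^S=p^k\phi_{m/p^2}(\tau,pz)+(p\,\delta_{p|m}-1)\phi_m(\tau,z)
 +p^{2-k}\phi_{mp^2}(\tau,z/p).
\]
The matrix $A^{p,k}_{2,n+1}$ defined in~\cite{Ha} satisfies
\[
 \bigl(T_l^{(n)}(Y,p^{n-k},\dots,p^{2-k})\bigr)_{0\le l\le n}
 =p^{(n-1)k}\,(1,S(Y))\,A^{p,k}_{2,n+1}.
\]
Hence Theorem~\ref{thm:1}(a) contains \cite[Theorem 1.1]{Ha}. In the same way
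(b) contains \cite[Theorem 1.2]{Ha}.

\subsection{Principal series}
For $x\in(\C^\times)^N$ put $\Sigma(x)=\{1,x_1^{\pm1},\dots,x_N^{\pm1}\}$. Let
$I(x)$ be the unramified principal series whose spherical vector is
\[
 f_x\bigl(u\,\diag(t_1,\dots,t_N,t_1^{-1},\dots,t_N^{-1})\,\kappa\bigr)
 =\prod_i(p^{\,i-N-1}x_i)^{\ord\, t_i}.
\]
Here $u$ lies in the standard maximal unipotent subgroup and $\kappa\in K_N$.
We have $Tf_x=T(x)f_x$ for $T\in\HH_N$. For $\xi\in\HH_n\otimes\HH_r$, each value
of $\xi f_x$ is a Laurent polynomial in $x$. If $x$ begins with a segment of
length $d$, then $f_x$ transforms on the left under $\GL_d\subset P_d$ by a
character.

A \emph{move} is one of the following operations on $x$: exchange $x_i$ and
$x_{i+1}$, provided $x_i\ne px_{i+1}$; or invert $x_N$, provided $x_N\ne p$.
If a move changes $x$ into $x'\ne x$, the intertwining operator sends $f_x$ to
$\frac{1-y/p}{1-y}f_{x'}$, where $y=x_i/x_{i+1}$ or $y=x_N$
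\cite[Theorem 3.1]{Ca}. So $\langle f_{x'}\rangle$ is a quotient of
$\langle f_x\rangle$, and $\RR(f_x)\subset\RR(f_{x'})$. We shall use the
following remark.
\begin{enumerate}
\item[(M)] If $a$ or $a^{-1}$ is an entry of $x$ and $pa\notin\Sigma(x)$, then
moves lead from $x$ to a sequence which begins with $a$.
\end{enumerate}
Indeed, $a^{-1}$ can be moved to the end and inverted, and $a$ can be moved to
the front.

Let $\pi_\Sigma$ be the irreducible spherical representation with parameter
$\Sigma$. It is a quotient of $\langle f_x\rangle$ whenever $\Sigma(x)=\Sigma$, and
it is isomorphic to $\langle f_x\rangle$ for at least one such $x$. We call such
an $x$ \emph{minimal}. For a segment $\Delta$, possibly empty, put
$v(\Delta,\Sigma)=f_{(\Delta,x)}$ with $x$ minimal. This is the spherical vector
of the representation induced from $\pi_\Sigma$ and the character defined by
$\Delta$. By functoriality of induction,
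\begin{equation}\label{eq:quot}
 \RR(f_{(\Delta,x)})\subset\RR\bigl(v(\Delta,\Sigma(x))\bigr)\qquad\text{for every }x.
\end{equation}

In a unitary representation, a spherical Hecke eigenvector generates an
irreducible subrepresentation. So $\alpha[d]$ is minimal if $|\alpha|=1$. It is
also minimal if $p^{-1/2}<|\alpha|<1$. For then $\alpha^2\notin p^\Z$, and
repeated use of (M) leads from a minimal sequence to $\alpha[d]$.

\begin{lemma}\label{lem:res}
\begin{enumerate}
\item Let $x=(x_1,x')$. If $(A,B)\in Z_{n-1,r}(f_{x'})$, then
$(A+\{(p^{-r}x_1)^{\pm1}\},B)\in Z_{n,r}(f_x)$.
\item Suppose that $x$ begins with $\alpha[d]$ and that $e=d-2r>0$. Let $\xi'$
be obtained from $\xi\in\HH_n\otimes\HH_r$ by the substitution
$(X_1,\dots,X_e)=\alpha[e]$. Then $\xi f_x=0$ if and only if
$\xi'f_{(x_{e+1},\dots,x_N)}=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Represent the cosets in $G_n/K_n$ by elements $u\,t_1h$ of $G_n\cap P_1$, with
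$u$ in the unipotent radical, $t_1\in\GL_1$ and $h\in G_{n-1}$. For
$g\in G_{N-1}$ we have $f_x(gut_1h)=(p^{-N}x_1)^{\ord\,t_1}f_{x'}(gh)$. The
corresponding factor in the Satake transform for $G_n$ is
$(p^{-n}X_1)^{\ord\,t_1}$. Hence
\[
 (\xi f_x)|_{G_{N-1}}=\bigl(\xi|_{X_1=p^{-r}x_1}\bigr)f_{x'},
\]
which gives (1).

By iteration, the restriction of $\xi f_x$ to $G_{N-e}$ in (2) is
$\xi'f_{(x_{e+1},\dots,x_N)}$. An isotropic $d$-space of $W_N$ meets $W_n$ in
dimension at least $e$. The group $K_n$ is transitive on the isotropic $e$-spaces
of $W_n$, and $G_{N-e}$ is transitive on the isotropic $d$-spaces containing
$\langle e_1,\dots,e_e\rangle$. Thus $G_N=P_dG_{N-e}K_n$. The function $\xi f_x$
is right $K_n$-invariant, and on the left it transforms by a character under
$\GL_d$ and the unipotent radical of $P_d$. Since $G_{N-d}\subset G_{N-e}$, it
is determined by its restriction to $G_{N-e}$.
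\end{proof}

\subsection{The Siegel $\Phi$-operator}
Recall that $\Phi$ sends an eigenform to an eigenform or to zero, and that
$M_k(\Gamma_N)$ is spanned by eigenforms (cf.~\cite{An}). Constants are regarded
as cusp forms of degree $0$.

\begin{prop}\label{prop:phi}
Let $F\in M_k(\Gamma_N)$ be an eigenform such that $g=\Phi^{N-j}F$ is a non-zero
cusp form, $0\le j\le N$. Let $\Sigma^0$ be the parameter of $g$ at $p$, and put
$\Delta=(p^{N-k},\dots,p^{j+1-k})$ and $v=v(\Delta,\Sigma^0)$. There is an
isomorphism $\langle F\rangle\cong\langle v\rangle$ which sends $F$ to $v$.
\end{prop}
\begin{proof}
If $j=N$, then $\langle F\rangle$ is unitary, hence irreducible. Let $j<N$, so
that $k$ is even, and assume the assertion for $\Phi F$. The constant term along
$P_1$ maps $\langle F\rangle$ to the representation induced from
$\langle\Phi F\rangle$ and the character of $\GL_1$ with unnormalized value
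$p^{-k}$ at $p$. This corresponds to $x_1=p^{N-k}$. So we obtain a surjection
$\Psi:\langle F\rangle\to\langle v\rangle$ with $\Psi(F)=v$, whose kernel consists
of cusp forms.

Let $P$ be the projection onto cusp forms defined by the Petersson product.
It is equivariant, and $\langle PF\rangle$ is either zero or the irreducible
representation with the parameter of $F$. The latter is a quotient of
$\langle v\rangle$. Hence the restriction of $P$ to $\langle F\rangle$ factors
through $\Psi$. As $P$ is the identity on $\ker\Psi$, this kernel is zero.
\end{proof}

\section{Relations for spherical vectors}\label{sec:upper}

In this section we construct elements of $\RR(v)$ for the vectors $v$ which
come from modular forms.

\subsection{The Siegel degenerate principal series}
For $n\ge r$ put
\[
 \mathcal Y(\alpha)=\{(B+\alpha^\pm[n-r],B)\mid B\in\XX_r\}.
\]
This is a graph over $\XX_r$. Its ideal is generated by the elements
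$T\otimes1-1\otimes S_T$, with $S_T$ defined as in Theorem~\ref{thm:1}.

\begin{prop}\label{prop:siegel}
For $n\ge r$ and any $\alpha\in\C^\times$, the ideal of $\mathcal Y(\alpha)$
annihilates $f_{\alpha[N]}$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:res}(2) we may assume $n=r$. The Lagrangian subspaces of
$W_r\oplus W_r$ which are graphs form a dense open orbit of $G_r\times G_r$.
The graph of $\diag(1_r,-1_r)$ has stabilizer $\{(h^*,h)\}$, where $h\mapsto h^*$
is conjugation by this matrix. This automorphism preserves each double coset of
$K_r$. Let $\gamma$ represent that graph in $P_N\backslash G_N$. Since $G_r$ has
no non-trivial character,
\[
 f_{\alpha[N]}(\gamma(h_1,h_2))=\varphi\bigl((h_2^*)^{-1}h_1\bigr)
\]
with a bi-$K_r$-invariant function $\varphi$. The operators $T\otimes1$ and
$1\otimes T$ act on $\varphi$ by right and left convolution with $T$. These agree
because $\HH_r$ is commutative. So $(T\otimes1-1\otimes T)f_{\alpha[N]}$ vanishes
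on a dense set.
\end{proof}

\subsection{Functions on frames}\label{ss:frames}
Let $\mathcal S(W_n^m)$ be the Schwartz space of $m$-tuples $w=(w_1,\dots,w_m)$
of vectors of $W_n$. The linear action of $G_n$ commutes with the Weil
representation $\rho$ of the split group $\SO(m,m)$. An element $h$ of the
subgroup $\SL_m$ of the Siegel Levi factor acts by $\rho(h)\varphi(w)=\varphi(wh)$.
The unipotent radical $U'$ acts by multiplication with the additive characters
of the Gram matrix $(\langle w_i,w_j\rangle)$. The characteristic function
$\varphi_n$ of the integral tuples is fixed by $K'=\SO(m,m)(\Z_p)$, and
$\varphi_N=\varphi_n\otimes\varphi_r$. Part (1) of the next lemma is essentially
due to Rallis~\cite{Ra}.

\begin{lemma}\label{lem:frames}
Let $m\le n$.
\begin{enumerate}
\item If $T(X_1,\dots,X_m,p^{n-m},\dots,p)=0$, then $T\varphi_n=0$.
\item Let $m=2$, $T_i\in\HH_n$ and $S_i\in\HH_1$. If
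\[
 \sum_iT_i(X_1,X_2,p^{n-2},\dots,p)\,S_i(X_1/X_2)=0,
\]
then $\sum_iT_i\rho(S_i)\varphi_n=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\varphi$ be the function which is claimed to vanish. It is fixed by $K'$.
In (2) this holds because $\SL_2$ is normal in $\SO(2,2)$, and $K'$ acts on it
through $\mathrm{PGL}_2(\Z_p)$.

Put $w^0=(e_1,\dots,e_m)$. The function $g\mapsto\varphi_n(g^{-1}w^0)$ is left
invariant under $G_{n-m}$ and the unipotent radical of $P_m\subset G_n$, and it
is right $K_n$-invariant. Functions with these invariances are determined by
their restrictions to $\GL_m$, and $T$ acts on them through an element of the
spherical Hecke algebra of $\GL_m$. Its eigenvalue on the restriction of
$f_{(X_1,\dots,X_m,p^{n-m},\dots,p)}$ is $T(X_1,\dots,X_m,p^{n-m},\dots,p)$.
In (2), $\rho(S_i)$ acts by left convolution on $\GL_2$. Our function is
bi-$\GL_2(\Z_p)$-invariant, so this agrees with right convolution by $S_i$, whose
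corresponding eigenvalue is $S_i(X_1/X_2)$. By the Satake isomorphism for
$\GL_m$, the hypothesis implies that $\varphi$ vanishes on $G_nw^0$.

Since $m\le n$, this orbit is dense in the set of tuples with Gram matrix zero.
So $\varphi$ has image zero in the $U'$-coinvariants. If $\varphi\ne0$, the
$\SO(m,m)$-module generated by $\varphi$ has an irreducible spherical quotient,
and this embeds in an unramified principal series. Evaluation at $1$ is then a
$U'$-invariant linear form which is non-zero on $\varphi$. This contradicts the
exactness of the Jacquet functor.
\end{proof}

Let $m+e=N$. For large real $s_1,\dots,s_m$, consider the integral
\[
 \int\varphi(g^{-1}w^0b)\prod_i|b_{ii}|^{s_i}\,db
 \qquad(\varphi\in\mathcal S(W_N^m),\ g\in G_N)
\]
over the upper triangular group of $\GL_m$. It converges, and it defines a
$G_N$-map which sends $\varphi_N$ to a positive multiple of $f_x$, where
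$x=(x_1,\dots,x_m,p^e,\dots,p)$. The points $(x_1,\dots,x_m)$ so obtained are
Zariski dense. Hence Lemma~\ref{lem:frames}(1) gives the following.
\begin{enumerate}
\item[(R)] If $e\ge r$, the ideal of $\XX_n(1[2e+1-2r])$ in $\HH_n$ annihilates
$f_{(x_1,\dots,x_m,p^e,\dots,p)}$ for all $x_1,\dots,x_m$.
\end{enumerate}

\subsection{Systems of segments}
A \emph{pair} consists of two segments $\alpha[d]$ and $\alpha^{-1}[d]$ with
$d\ge1$. A \emph{single} is a segment $1[d]$ with $d\ge1$ odd. A \emph{system} is
a family of pairs and singles whose union is a parameter $\Sigma\in\XX_N$, and
which is of one of the following two kinds.
\begin{enumerate}
\item[(A)] All centers satisfy $p^{-1/2}<|\alpha|<p^{1/2}$. We put
$\Delta=\emptyset$ and $\Sigma^0=\Sigma$.
\item[(K)] There is a distinguished pair $\alpha_0^\pm[d_0]$, such that
$0<\alpha_0\le1$ and $\Delta=\alpha_0[d_0]$ consists of integral powers of $p$.
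The other segments form a system of kind (A), with union $\Sigma^0$, which
consists of the single $1[1]$ and $u\ge1$ pairs. If $u=1$, the length of that
pair is $1$ or even.
\end{enumerate}
The \emph{vector} of the system is $v=v(\Delta,\Sigma^0)$. We define $\ell$ and
$\Sigma_h$ as in Theorem~\ref{thm:2}. The number of singles is odd, so $\ell$ is
odd. Exactly one of $\Sigma_h$ and $\Sigma_h+\{1\}$ is a parameter. We denote it
by $\Sigma_h^*$. Then $\XX_n(\Sigma_h)=\XX_n(\Sigma_h^*)$.

\begin{prop}\label{prop:upper}
The vector $v$ of any system is annihilated by the ideal of
$\XX_n(\Sigma_r)\times\XX_r(\Sigma_n)$.
\end{prop}
\begin{proof}
By symmetry it suffices to treat the ideal of $\XX_n(\Sigma_r)$ in $\HH_n$.
Two singles can be combined:
\[
 1[a]+1[b]=\beta^\pm[\tfrac{a+b}2],\qquad\beta=p^{(a-b)/4}.
\]
This does not change $\Sigma_r$ if $a,b$ are both larger or both smaller than
$2r$. In this way we combine all singles except one, say $1[2e+1]$. By
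(\ref{eq:quot}) it suffices to treat $f_x$ with
\[
 x=(\beta_1[d_1],\dots,\beta_q[d_q],p^e,\dots,p),
\]
where in kind (K) the first segment is $\Delta$. Put
\[
 A_0=1[\max(2e+1-2r,1)],\qquad A_i=\beta_i^\pm[d_i-2r]\quad(1\le i\le q),
\]
so that $\Sigma_r^*=\sum A_i$. By Section~\ref{ss:symbols}, we must show that the
coefficients of the remainder of $Q_n$ modulo $\prod Q_{A_i}$ annihilate $f_x$.

This condition is polynomial in the $\beta_i^{\pm1}$, so we may take the
$\beta_i$ generic. Then reversible moves bring any $\beta_i[d_i]$ to the front.
By Lemma~\ref{lem:res}(2) and (R), each $Q_{A_i}$ divides $Q_n$ over the ring
$\HH_n/(\HH_n\cap\RR(f_x))$. These polynomials are pairwise coprime in $\C[t]$,
so their product divides $Q_n$ as well.
\end{proof}

\begin{prop}\label{prop:upper3}
Let $r=1$. Let $v$ be the vector of a system of kind \textup{(A)} which consists
of $\alpha^\pm[d]$ and $1[2e+1]$, with $d\ge2$ and $e\ge1$. Then the ideal of the
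surface \textup{(\ref{eq:surface})} annihilates $v$.
\end{prop}
\begin{proof}
It suffices to treat $f_x$ with $x=(\alpha[d],p^e,\dots,p)$ and arbitrary
$\alpha\in\C^\times$. By Lemma~\ref{lem:res}(2) we may assume $d=2$. Then
$n=e+1$, and the elements $\xi=\sum T_i\otimes S_i$ of the ideal are those of
Lemma~\ref{lem:frames}(2).

For large real $s$, the map
\[
 J(\varphi)(g)=\int_{\GL_2}\varphi(g^{-1}w^0h)\,|\det h|^s\,dh
\]
on $\mathcal S(W_N^2)$ is $G_N$-equivariant and $\rho(\SL_2)$-invariant. It sends
$\varphi_N$ to a positive multiple of $f_x$, and infinitely many $\alpha$ arise
in this way. The function $\varphi_1$ is the characteristic function of
$M_2(\Z_p)$. It is bi-$\GL_2(\Z_p)$-invariant, so $S_i\varphi_1=\rho(S_i)\varphi_1$.
The invariance of $J$ now gives
\[
 J(\xi\varphi_N)=\sum_iJ\bigl(T_i\varphi_n\otimes\rho(S_i)\varphi_1\bigr)
 =J\Bigl(\sum_iT_i\rho(S_i)\varphi_n\otimes\varphi_1\Bigr)=0 .
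\]
So $\xi f_x=0$ for infinitely many $\alpha$, and hence for all $\alpha$.
\end{proof}

\section{Completeness of the relations}\label{sec:lower}

If the ideal of a variety $\mathcal Y$ annihilates $v$ and $Z(v)=\mathcal Y$, then
$\RR(v)$ is the ideal of $\mathcal Y$. So it remains to compute $Z(v)$. By
induction, Lemma~\ref{lem:res}(1) will give a hypersurface of $\mathcal Y$ which
lies in $Z(v)$. If $\mathcal Y$ and the hypersurface are irreducible and
$Z(v)\ne\mathcal Y$, the hypersurface is an irreducible component of $Z(v)$.
The next lemma serves to exclude this.

\subsection{A condition on irreducible components}

\begin{lemma}\label{lem:pole}
Suppose that $Z(f_x)$ has an irreducible component whose image in $\XX_n$ is
$\XX_n(A)$, where $A$ is a parameter. Let $|c|\ge1$ and $pc\notin A$. Then
\[
 m_{\Sigma(x)}(p^rc)\ge
 \begin{cases}m_A(c)&\text{if }c^2\ne1,\\ m_A(c)-1&\text{if }c^2=1.\end{cases}
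\]
\end{lemma}
\begin{proof}
A minimal prime over $\RR(f_x)$ is an associated prime. So there is a vector
$v'\in(\HH_n\otimes\HH_r)f_x$ whose annihilator in $\HH_n$ is exactly the ideal of
$\XX_n(A)$.

Let $a=\diag(p,1_{n-1},p^{-1},1_{n-1})$. Let $T_m\in\HH_n$ be the operator
$p^{nm}\int_{K_n}\kappa a^m\,d\kappa$ on $K_n$-fixed vectors. By Macdonald's
formula \cite[Theorem 4.2]{Ca},
\[
 \sum_{m\ge0}T_mt^m=C\sum_{y\in\{X_1^{\pm1},\dots,X_n^{\pm1}\}}\frac{\gamma(y)}{1-yt}
\]
with a constant $C\ne0$. Here
\[
 \gamma(X_1)=\prod_{y\in\{1,X_2^{\pm1},\dots,X_n^{\pm1}\}}\frac{1-y/(pX_1)}{1-y/X_1},
\]
and the other $\gamma(y)$ are obtained by symmetry. Comparing residues at
$t=X_i^{\pm1}$, we get
\[
 \sum_{m\ge0}T_mt^m=\frac{C}{1-p^{-1}}\cdot
 \frac{(1-t^2)\,Q_n(t/p)}{(1-t^2/p)\,Q_n(t)}+R(t),
\]
where $R(t)\in\C(t)$ has poles only at $\pm\sqrt p$. The coefficients of $R$ are
constants because $Q_n(t/p)/Q_n(t)$ is independent of the $X_i$ at
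$t=\pm\sqrt p$ and at $t=\infty$.

Modulo the annihilator of $v'$ we have $Q_n=Q_AQ'$, where $Q'$ is a generic
reciprocal polynomial. In particular $Q'(1/(pc))v'\ne0$. Choose a smooth linear
form $\Lambda$ on $I(x)$ which is non-zero on this vector. By averaging we make
$\Lambda$ invariant under $K_n$. Since $Q_A(1/(pc))\ne0$ and $|1/c|<\sqrt p$, the
rational function
\[
 \Lambda\Bigl(Q'(t)\sum_{m\ge0}t^m\,T_mv'\Bigr)
\]
has at $t=1/c$ a pole whose order is the right side of the asserted inequality,
if that number is positive.

On the other hand, this function is a finite sum of series
$t^i\sum_mp^{nm}\Lambda(a^mv_i)t^m$ with $v_i\in I(x)$. For large $m$,
$\Lambda(a^mv_i)$ is a matrix coefficient of the unnormalized Jacquet module of
$I(x)$ along $P_1$. That module has a filtration with $2N$ quotients, on which
$a$ acts by the scalars $p^{-N}x_i^{\pm1}$ \cite[Sections 4, 6]{Ca2}. So the
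denominator divides $\prod_i(1-p^{-r}x_it)(1-p^{-r}x_i^{-1}t)$, and the order of
the pole is at most $m_{\Sigma(x)}(p^rc)$.
\end{proof}

\begin{prop}\label{prop:siegel2}
Let $n\ge r\ge0$, $x=\alpha[N]$ and $c=p^{-n}x_1$.
\begin{enumerate}
\item If $|c|<1$ or $c=1$, then $Z(f_x)=\mathcal Y(\alpha)$.
\item If $c=p^e$ with an integer $0\le e\le r$, then $Z(f_x)$ contains the part of
$\mathcal Y(\alpha)$ over $\XX_r(1[2e+1])$.
\end{enumerate}
\end{prop}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Deleting $x_1$ and
lowering $r$ by one replaces $\alpha$ by $\alpha'=p^{-1/2}\alpha$ and $c$ by $c/p$.
We have $\alpha'[n-r+1]=\alpha[n-r]+\{c\}$. We apply Lemmas~\ref{lem:res}(1)
and~\ref{lem:pole} with $n$ and $r$ exchanged.

In (1), it follows that $Z(f_x)$ contains the hypersurface of $\mathcal Y(\alpha)$
over $\XX_r(\{1,c^{\pm1}\})$. Suppose that this is a component. If $|c|<1$, then
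$p^nc^{-1}\in\Sigma(x)$. But $x=(cp^n,\dots,cp^{1-r})$, so every element of
$\Sigma(x)$ has smaller absolute value. If $c=1$, then $m_{\Sigma(x)}(p^n)\ge2$,
whereas this multiplicity is $1$. By Proposition~\ref{prop:siegel} this
proves (1).

For $e=0$, (2) is a case of (1). For $e>0$ it follows from the induction
hypothesis, since $1[2e+1]=1[2e-1]+\{c^{\pm1}\}$.
\end{proof}

\subsection{Systems with short segments}
For a system and $n,r\ge1$, consider the condition
\begin{enumerate}
\item[$(*)$] either $\ell\ge5$, or $\ell=3$, all lengths are at least $3$, and
$n,r\ge2$.
\end{enumerate}
The proof of the next lemma compares half sums of roots, as in the
temperedness criterion of Benoist and Kobayashi~\cite{BK}.

\begin{lemma}\label{lem:L2}
Let $n\ge r$. If a system of kind \textup{(A)} satisfies $(*)$ and all its lengths
are at most $2r$, then $\RR(v)=0$.
\end{lemma}
\begin{proof}
Let $\Omega$ be the zonal spherical function of $\pi_\Sigma$, and put
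$H=G_n\times G_r$. It suffices to show that $\Omega|_H\in L^2(H)$. Indeed, any
$\xi\in\RR(v)$ annihilates the non-zero function $\Omega|_H$. The spherical
Plancherel measure of $H$ is absolutely continuous on the compact dual
torus~\cite{Ma}. So the polynomial $\xi$ vanishes on a subset of positive measure
of that torus, and $\xi=0$.

Write $\Sigma=\Sigma(x)$ so that the numbers $\nu_i=\log_p|x_i|$ satisfy
$\nu_1\ge\dots\ge\nu_N\ge0$. Then $\nu_1<r$. Let $\lambda$ be a dominant cocharacter
of $H$, and let $\lambda^+$ be its decreasing rearrangement. Its double coset in
$H$ has volume $O(p^{2\langle\rho_H,\lambda\rangle})$. Macdonald's formula, with
the maximum principle in $x$, gives for every $\varepsilon>0$
\[
 \Omega(\lambda(p))=O\bigl(p^{\langle\nu-\rho_{G_N},\lambda^+\rangle+\varepsilon|\lambda|}\bigr).
\]
Decompose $\lambda$ into the indicator vectors of the sets $\{i\mid\lambda_i\ge h\}$,
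$h\ge1$. This is compatible with rearrangement. If such a vector has $a$ ones
in the first block and $b$ in the second, then
$\langle\rho_{G_N},\lambda^+\rangle-\langle\rho_H,\lambda\rangle$ takes the value
$ar+bn-ab$ on it. So it suffices to prove that
\begin{equation}\label{eq:ineq}
 \nu_1+\dots+\nu_{a+b}<ar+bn-ab
\end{equation}
for $0\le a\le n$, $0\le b\le r$, $(a,b)\ne(0,0)$. For $b=0$ this is clear.

Put $\sigma(h)=\sum_i\max(\nu_i-h,0)$, so that $\sigma(r)=0$. The left side of
(\ref{eq:ineq}) is at most $(a+b)h+\sigma(h)$. Taking $h=r-b$, we are reduced to
$\sigma(h)<(n-h)(r-h)$ for $0\le h<r$. Put
\[
 \theta(h)=\sum_{y\in\Sigma}\min\bigl(1,\max(h-\bigl|\log_p|y|\bigr|,0)\bigr).
\]
Then $\sigma(h-1)-\sigma(h)=N-(\theta(h)-1)/2$. The corresponding difference for
$(n-h)(r-h)$ is $N-2h+1$. Hence it is enough to show that $\theta(h)\ge4h-1$ for
$1\le h\le r$, with strict inequality for $h=r$.

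A segment $\alpha[d]$ contributes $\min(d,2h-1)$ to $\theta(h)$, except that for
$d=2h-1$ we must subtract $\bigl|\log_p|\alpha|\bigr|<1/2$. Nothing is subtracted
for a single. If all lengths are less than $2h-1$, then $\theta(h)=2N+1>4h$.
If exactly one length is at least $2h-1$, it belongs to a single, and
\[
 \theta(h)\ge(2h-1)+(2N+1-2r)\ge4h.
\]
Suppose finally that two lengths are at least $2h-1$. If $\ell\ge5$, then
\[
 \theta(h)>2(2h-1)+(\ell-2)-\tfrac{\ell-1}2\ge4h-1 .
\]
If $\ell=3$ and $h\ge2$, then $\theta(h)>2(2h-1)+3-1=4h$. If $\ell=3$ and $h=1$, then
$\theta(h)=3$ and $h<r$.
\end{proof}

\begin{lemma}\label{lem:base}
Let $N\ge2$ and $|n-r|\le1$. Let $x=(p^{-b},\beta[N-1])$ with an integer $b\ge0$ and
$|\beta|\le1$. Assume that no entry of $\beta[N-1]$ lies in $p^\Z$, or that $N=2$ and
$|\beta|>p^{-1}$. Then $\RR(f_x)=0$.
\end{lemma}
\begin{proof}
Let $N=2$. None of $x_1$, $x_2$, $x_1x_2$, $x_1/x_2$ equals $p$. By
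\cite[Theorem 5.4]{CS}, $f_x$ therefore has a Whittaker function $\mathcal W$, for
an unramified generic character, with $\mathcal W(1)\ne0$. Its value
$\mathcal W(m_1,m_2)$ at $\diag(p^{m_1},p^{m_2},p^{-m_1},p^{-m_2})$ is zero unless
$m_1\ge m_2\ge0$. As in Novodvorsky's integral, we restrict $\mathcal W$ to
$G_1\times G_1$. The restriction is left invariant under the upper unipotent
subgroup of the first factor. So $X_1^{\pm1}$ act as shifts of $m_1$ by $\pm1$, up
to powers of $p$.

Let $\xi=\sum_{i\le l}(X_1+X_1^{-1})^i\otimes S_i$ with $S_l\ne0$. Then
$(\xi\mathcal W)(-l,\cdot)$ is a non-zero multiple of $S_l\mathcal W(0,\cdot)$. The
function $\mathcal W(0,\cdot)$ is supported exactly at $m_2=0$. Hence
$S_l\mathcal W(0,\cdot)$ is non-zero at $m_2=\deg S_l$, and $\xi f_x\ne0$.

Let $N\ge3$ and $n\ge r$. Put $a=\beta p^{(N-2)/2}$. We exchange the first two
entries of $x$, and apply Lemma~\ref{lem:res}(1) and induction. This shows that
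$Z(f_x)$ contains the hypersurface $\XX_n(\{1,c^{\pm1}\})\times\XX_r$, where
$c=p^r/a$. Since $2r>N-2$, we have $|c|>1$, and $|p^rc|$ exceeds all absolute
values in $\beta^\pm[N-1]$. Moreover $p^rc\notin p^\Z$. So $p^rc\notin\Sigma(x)$, and
by Lemma~\ref{lem:pole} the hypersurface is not a component.
\end{proof}

\subsection{General systems}
Suppose that a longest segment $\alpha[d]$ of a system has length $d\ge3$ and
does not belong to the distinguished pair. To \emph{shorten} it means to lower
by $2$ the length of this single, or of both members of this pair. We put
$n'=n-1$ for a single and $n'=n-2$ for a pair, and we mark the objects attached
to the new system by a prime. Let $E$ consist of the numbers $(p^{-r}a)^{\pm1}$,
where $a$ runs over the first entries of the one or two segments being
shortened. If $d\ge2r+2$, then $\Sigma_r=\Sigma'_r+E$.

\begin{lemma}\label{lem:shorten}
If $n'\ge0$ and $(A,B)\in Z_{n',r}(v')$, then $(A+E,B)\in Z_{n,r}(v)$.
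\end{lemma}
\begin{proof}
Each of these first entries satisfies $|pa|>p^{d/2}$. All elements of $\Sigma^0$
and of $\Delta$ have absolute value less than $p^{d/2}$. So by (M) we can bring $a$
to the position just after $\Delta$, and further moves bring it to the front.
Apply Lemma~\ref{lem:res}(1), once for a single and twice for a pair, and then
use (\ref{eq:quot}).
\end{proof}

\begin{prop}\label{prop:main}
If a system satisfies $(*)$, then $\RR(v)$ is the ideal of
$\mathcal Y=\XX_n(\Sigma_r)\times\XX_r(\Sigma_n)$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:upper} we must show that $Z(v)=\mathcal Y$. We use
induction on $N$, and we may assume $n\ge r$. Let $\alpha[d]$ be a longest segment,
taken from the distinguished pair if possible. By $(*)$, the lengths of any two
segments add up to at most $2N-2$. In particular, if $\alpha[d]$ belongs to a pair
and $d>2r$, then
\begin{equation}\label{eq:pair}
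 d\le N-1,\qquad n\ge r+2,\qquad d\le2n-3 .
\end{equation}

\emph{Case 1: $d>2r$, and $\alpha[d]$ belongs to the distinguished pair.}
Delete the first entry $a$ of $\Delta$. This gives a system of kind (K) with
$\Sigma_r=\Sigma_r'+\{(p^{-r}a)^{\pm1}\}$. By (\ref{eq:pair}), $\Sigma'_{n-1}$ and
$\Sigma_n$ are empty. The induction hypothesis and Lemma~\ref{lem:res}(1) give
$Z(v)=\mathcal Y$.

\emph{Case 2: $d>2r$, and $\alpha[d]$ does not belong to the distinguished pair.}
We shorten $\alpha[d]$. We first check that $\Sigma'_{n'}=\Sigma_n$, and that the new
system satisfies $(*)$ for $(n',r)$.

For a single, every other length is at most $2N-2-d\le2n-3$. Hence
$\Sigma'_{n-1}=1[d-2n]=\Sigma_n$. The same bound gives $n'\ge1$, and $n'\ge2$ if
$\ell=3$. For a pair, every other length is at most $2N-1-2d$ if $\ell\ge5$, and it
equals $2N+1-2d$ if $\ell=3$. Since $r\ge2$ when $\ell=3$, it is at most $2n-5$ in
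both cases. With (\ref{eq:pair}) this gives $\Sigma'_{n-2}=\Sigma_n=\emptyset$ and
$n'\ge r$. Finally, if $\ell=3$, the new length $d-2\ge2r-1$ is at least $3$.

By induction and Lemma~\ref{lem:shorten},
\[
 Z(v)\supset\XX_n(A)\times\XX_r(\Sigma_n),\qquad A=(\Sigma'_r)^*+E .
\]
If $d\ge2r+2$, then $A=\Sigma_r^*$ and we are done.

Let $d=2r+1$. Then $\Sigma_r$ is the multiset of centers of the segments of
length $d$. We may assume $|\alpha|\ge1$. Put $\mu=m_{\Sigma_r}(\alpha)$. If
$\alpha[d]$ is a single and $\mu$ is even, then again $A=\Sigma_r^*$. In all other
cases $A=\Sigma_r^*+\{\alpha^{\pm1}\}$, so we have found a hypersurface of
$\mathcal Y$. Suppose that it is a component. Since $p\alpha\notin A$,
Lemma~\ref{lem:pole} gives
\[
 m_\Sigma(p^r\alpha)\ge\mu+1 .
\]
The segments of $\Sigma^0$ of length at most $2r$ have all absolute values below
$p^r$. Those of length $d$ can contain $p^r\alpha$ only as their first entry. So
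$m_{\Sigma^0}(p^r\alpha)=\mu$. The system must therefore be of kind (K), with
$p^r\alpha$ in the distinguished pair, and this forces $\alpha=1$. In that case
$\Sigma_r^*=\Sigma_r+\{1\}$, and Lemma~\ref{lem:pole} even gives
$m_\Sigma(p^r)\ge\mu+2$. But $d_0\le2r$, so $p^r\notin\Delta$, and
$m_\Sigma(p^r)\le\mu+1$. This is a contradiction.

\emph{Case 3: $d\le2r$.} Here $\mathcal Y=\XX_n\times\XX_r$. Kind (A) is settled by
Lemma~\ref{lem:L2}, so let the system be of kind (K). Let $p^{-b}$ be the first
entry of $\Delta$. Since $\alpha_0\le1$, we have $-b\le(d_0-1)/2<r$.

Suppose first that $d_0=u=1$. The remaining pair is $\beta^\pm[N-1]$, where we may
take $p^{-1/2}<|\beta|\le1$, and $n\le r+1$. As $\beta[N-1]$ is minimal,
$v=f_{(p^{-b},\beta[N-1])}$. Either $N=2$, or $N-1$ is even and then no entry of
$\beta[N-1]$ lies in $p^\Z$. So Lemma~\ref{lem:base} applies.

Otherwise, deleting $p^{-b}$ from $\Delta$ gives a system with at least two pairs.
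Its lengths are at most $2r$ and at most $N-2\le2(n-1)$. By induction and
Lemma~\ref{lem:res}(1), $Z(v)$ contains the hypersurface
$\XX_n(\{1,c^{\pm1}\})\times\XX_r$, where $c=p^{b+r}>1$. The number
$p^rc=p^{b+2r}$ exceeds $p^r$. It also exceeds the largest element $p^{b+d_0-1}$ of
the distinguished pair. So $p^rc\notin\Sigma$, and by Lemma~\ref{lem:pole} the
hypersurface is not a component.
\end{proof}

\begin{prop}\label{prop:three}
In the situation of Proposition~\ref{prop:upper3}, $\RR(v)$ is the ideal of the
surface \textup{(\ref{eq:surface})}.
\end{prop}
\begin{proof}
The surface is closed and irreducible, being the image of $(\C^\times)^2$ under a
finite map. If some length is at least $4$, we shorten a longest segment and
conclude by Lemma~\ref{lem:shorten} and induction. So let $e=1$ and $d\in\{2,3\}$.
We may assume $|\alpha|\le1$.

Since $p^2\notin\Sigma$, we can bring $p$ to the front by (M). What remains is the
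parameter of the minimal sequence $\alpha[d]$. By
Proposition~\ref{prop:siegel2}(1), (\ref{eq:quot}) and Lemma~\ref{lem:res}(1),
$Z(v)$ contains the curve
\[
 \bigl\{(A+\{y^{\pm1}\},\{1,y^{\pm1}\})\mid y\in\C^\times\bigr\},\qquad
 A=\{1,1,1\}+\alpha^\pm[d-2].
\]
We have $p\notin A$. The pair $(m_A(1),m_\Sigma(p))$ is $(5,3)$ if
$(d,\alpha)=(3,1)$, and it is $(3,1)$ otherwise. By Lemma~\ref{lem:pole} with
$c=1$, the curve is not a component. Hence $Z(v)$ is the whole surface.
\end{proof}

\section{Generalized Maass relations for Siegel modular forms}\label{sec:global}

\subsection{The standard $L$-functions}\label{ss:global}
Let $F\in M_k(\Gamma_N)$ be an eigenform, and let $g=\Phi^{N-j}F$ be a non-zero cusp
form, $0\le j\le N$. We use the following known results.
\begin{enumerate}
\item[(G1)] If $j=N$ or $2k\le N+j$, then $F$ is square-integrable~\cite{We}.
Non-zero cusp forms of degree $N$ have weight $k\ge N/2$.
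\item[(G2)] (Arthur \cite[Theorem 1.5.2]{Ar}; see \cite{CL,CT} for level one.)
A square-integrable eigenform $F$ has a parameter $\psi(F)=\bigoplus_i\pi_i[a_i]$
for which (\ref{eq:arthur}) holds at every prime. The $\pi_i$ are self-dual
unitary cuspidal representations of $\GL_{n_i}$, unramified at all primes. The
pairs $(\pi_i,a_i)$ are distinct, and $\sum n_ia_i=2N+1$. The number $a_i$ is odd if
$n_i$ is odd, and it is even if $n_i=2$. The \emph{weights}
\[
 0,\ \pm(k-1),\ \dots,\ \pm(k-N)
\]
are, with multiplicity, the numbers $w+\frac{a_i+1}2-h$ $(1\le h\le a_i)$, where $w$
runs over the eigenvalues of the infinitesimal character of $\pi_i$.
\item[(G3)] (Jacquet and Shalika~\cite{JS}.) The Satake parameters of the $\pi_i$ at
$p$ satisfy $p^{-1/2}<|\alpha|<p^{1/2}$. An isobaric sum of cuspidal
representations is determined by its Satake parameters at almost all primes.
\item[(G4)] (Kudla and Rallis \cite[Theorem 7.2.5]{KR}.) For a cuspidal eigenform
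$g$ of degree $j\ge1$, the poles of $L(s,g,\mathrm{st})$ in $\mathrm{Re}(s)\ge1$ are
simple and satisfy $\mathrm{Re}(s)\le j/2+1$.
\item[(G5)] (Ikeda and Yamana \cite[Theorems 1.1, 1.2]{IY}.) Let
$f\in S_{2\kappa}(\Gamma_1)$ be an eigenform and let $N$ be even. Suppose that an
eigenform in $S_{\kappa+N/2}(\Gamma_N)$ has the standard $L$-function
$\zeta(s)\prod_{i=1}^NL(s+\kappa+N/2-i,f)$. Then $\kappa+N/2$ is even, and the form
is an Ikeda lift of $f$.
\end{enumerate}

The central characters of the $\pi_i$ are quadratic and everywhere unramified,
hence trivial. So the Satake parameters of $\pi_i$ fall into pairs $\alpha^{\pm1}$,
with one more entry $1$ if $n_i$ is odd. Thus the segments of a square-integrable
eigenform form a system of kind (A). If $n_i$ is odd, then $0$ occurs among the
numbers $w$ attached to $\pi_i$.

Let $\Theta(F)$ be the isobaric sum given by $\psi(g)$ together with the characters
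$|\cdot|^{\pm(k-i)}$, $j<i\le N$. For $j=0$ we put $\psi(g)=1[1]$. By
Proposition~\ref{prop:phi}, $\Theta(F)$ has the Satake parameters of $F$ at every
prime. By (G3), it is the isobaric sum given by $\psi(F)$ when $F$ is
square-integrable.

\begin{lemma}\label{lem:cusp}
Let $g$ be a cuspidal eigenform of degree $j\ge1$. Every summand $1[a]$ of $\psi(g)$
has $a\le j+1$, and some summand has $n_i\ge2$.
\end{lemma}
\begin{proof}
If $a>j+1$, all other $a_i$ are at most $2j+1-a\le a-3$. At $s=(a+1)/2$ one factor
of (\ref{eq:arthur}) then has a pole, and all the others converge absolutely.
This contradicts (G4).

Suppose that all $n_i=1$. The weights $0$ and $1$ have multiplicity at most $3$ and
$2$ respectively. By the first assertion, $\psi(g)=1[a]\oplus1[b]\oplus1[1]$ with
$j+1\ge a>b\ge3$ and $a+b=2j$. So $(a,b)=(j+1,j-1)$. Since $\zeta(0)\ne0$, the
$L$-function has a double pole at $s=j/2\ge2$. This contradicts (G4) again.
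\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}
By Proposition~\ref{prop:phi} we have $\RR(F)=\RR(f_{\alpha[N]})$. In case (b) we
use here that $F$ has the parameter $\{1\}+\alpha^\pm[N]$ by~\cite{Ik}, and that
$|\alpha|=1$ by Deligne's theorem. Proposition~\ref{prop:siegel} gives the stated
relations.

The number $c$ of Proposition~\ref{prop:siegel2} is $p^{r-k}$ in case (a). In case
(b) we have $|c|=p^{(r-n-1)/2}<1$ and $k>N/2\ge r$. So part (1) of that proposition
completes the proof when $k\ge r$.

Let $k<r$. Then $F$ is square-integrable by (G1), so $\langle F\rangle$ is
irreducible. Thus $F$ corresponds to the vector of the system of the three singles
$1[2N-2k+1]$, $1[2k-1]$ and $1[1]$. By Proposition~\ref{prop:upper}, the ideal of
$\XX_r(1[2r-2k+1])$ annihilates $F$. Together with the previous relations, it
generates the ideal of the part of the graph $\mathcal Y(\alpha)$ over this
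variety. Proposition~\ref{prop:siegel2}(2) shows that $\RR(F)$ is no larger.\qed

\subsection{Proof of Theorem~\ref{thm:2}}
Here $j\ge1$. By Lemma~\ref{lem:cusp}, $g$ has at least three segments.

Suppose first that $j<N$ and $2k\ge N+j+1$. Then $\ell\ge5$, $\alpha_0\le1$ and
$k\ge j+1$. If $k=j+1$, then $N=k$, and $\Delta=(1)$ in Proposition~\ref{prop:phi}.
So $\langle F\rangle$ is unitary, hence irreducible, and $F$ corresponds to the
vector of a system of kind (A). If $k\ge j+2$, then among the weights of $g$ the
number $0$ occurs once and $1$ does not occur. So exactly one $n_i$ in $\psi(g)$ is
odd, and the corresponding $a_i$ is $1$. If $g$ has only one pair of segments, then
$\psi(g)$ is $\pi[1]$ with $\pi$ on $\GL_3$, or $\pi[a]\oplus1[1]$ with $\pi$ on
$\GL_2$ and $a$ even. Hence the segments of $F$ form a system of kind (K), and by
Proposition~\ref{prop:phi} its vector corresponds to $F$. In both cases
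Proposition~\ref{prop:main} applies.

Now suppose that $j=N$ or $2k\le N+j$. Then $\langle F\rangle$ is irreducible, and
$F$ corresponds to the vector of a system of kind (A). If $\ell\ge5$, we apply
Proposition~\ref{prop:main}. Otherwise $\ell=3$, because $\Theta(F)$ has a
constituent of rank at least $2$. By Propositions~\ref{prop:main}
and~\ref{prop:three}, it suffices to show that all three lengths are at least $3$.

This is clear if $\psi(F)=\pi[a]$ with $\pi$ on $\GL_3$, since $3a=2N+1\ge5$.
The other possibility is $\psi(F)=\pi[a]\oplus1[2e+1]$, with $\pi$ on $\GL_2$ and
$a$ even. The weights of $F$ are integers, so those of $\pi$ are
$\pm(\kappa-\frac12)$ with an integer $\kappa\ge1$. Hence $\pi$ comes from an
eigenform in $S_{2\kappa}(\Gamma_1)$, and $\kappa\ge6$. We must exclude $e=0$ and
$a=2$.

If $e=0$, then $\Theta(F)$ contains only one character, so $F$ is a cusp form. The
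largest weight is
\[
 \kappa+N/2-1=\max(k-1,N-k).
\]
As $k\ge N/2$, we get $k=\kappa+N/2$. By (G5), $F$ is an Ikeda lift, contrary to
the assumption.

If $e\ge1$ and $a=2$, then the weight $0$ occurs exactly once and the weight $1$
occurs. So $k=N+1$, and hence $j=N$. Lemma~\ref{lem:cusp} gives
$2e+1\le N+1=e+3$, so $N\le4$. The largest weight $k-1\le4$ is then smaller than
the weight $\kappa$, which is absurd.\qed

\subsection{Proof of Corollary~\ref{cor:3}}
Write $F=\sum F_i$, where the $F_i$ are eigenforms with distinct systems of
eigenvalues. By (G3) applied to the $\Theta(F_i)$, these systems remain distinct
away from $p$. Hecke operators away from $p$ commute with $G_N$. So
$T\otimes1-1\otimes S\in\RR(F_i)$ for every $i$.

Suppose that some $F_i$ falls under Theorem~\ref{thm:2}. In case (2), the
substitution $y_2\mapsto y_2^{-1}$ gives $S(y_1/y_2)=S(y_1y_2)$, so $S$ is constant.
In case (1) we claim that $\Sigma_n\subset\{1\}$. There is at most one segment of
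length greater than $2n\ge N$. It comes from a summand $1[2e+1]$ of $\psi(F_i)$ or
of $\psi(g)$, where $g=\Phi^{N-j}F_i$ is the associated cusp form. If $|\cdot|^e$
occurs in $\Theta(g)$, then $e\le j/2\le n$ by Lemma~\ref{lem:cusp}. Otherwise
$j<N$ and $2k\le N+j$, and
\[
 e\le\max_{j<h\le N}|k-h|=N-k\le n .
\]
This proves the claim. So $T\otimes1-1\otimes S$ vanishes on the non-empty product
$\XX_n(\Sigma_r)\times\XX_r$, and again $S$ is constant. Hence every $F_i$ falls
under Theorem~\ref{thm:1}.

All eigenforms with non-zero constant term have the same $\Theta$, which consists
of characters. By Lemma~\ref{lem:cusp}, no eigenform with constant term zero has
this property. So these eigenforms are proportional to each other, and to the
Siegel-Eisenstein series if $k>N+1$.\qed

\medskip
To see that $k\ge r-1$ is not sufficient, take $k=12$ and $n\ge r=13$. The theta
series of the $24$ Niemeier lattices are linearly independent in
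$M_{12}(\Gamma_N)$, and there are no cusp forms. So there is a non-cuspidal,
square-integrable eigenform $F$ with constant term zero. Since $|\cdot|^{N-k}$
occurs in $\Theta(F)$, it has a single of length at least $2n+3$. By
Theorem~\ref{thm:2}, $\RR(F)$ contains some $1\otimes S$ with $S$ non-constant.

\subsection{Proof of Corollary~\ref{cor:4}}
Let $\beta^{\pm1}$ be the unitary Satake parameters of $g$ at $p$. By
\cite[Theorem 1.1]{Ik2} or \cite[Corollary 1.4]{Ha}, the cusp form $F$ has the
parameter
\[
 \alpha^\pm[N-1]+(\beta^2)^\pm[1]+1[1].
\]
By Deligne's theorem this is a system of kind (A), with $\ell=5$. We have
$\Sigma_r=\alpha^\pm[n-r-1]$ and $\Sigma_n=\emptyset$. The corollary follows from
Propositions~\ref{prop:phi} and~\ref{prop:main}.\qed

\end{document}
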